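# A short proof that Weierstrass graphs have Assouad dimension less than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrontsios-Garitsis proved that the graph of $\sum_j a^j\phi(b^jx)$ has Assouad dimension less than $2$ when $b>1/a$ is an integer and the Lipschitz periodic function $\phi$ satisfies a "positive difference" condition. We give a half-page proof from the definition of the dimension: unless the function is Lipschitz, every small grid square has a column that misses the graph. The proof needs no positive difference condition. It also recovers the level set theorem and the quantitative bounds, and it extends to non-integer $b$.

## 1. Introduction

Let $0<a<1$ and $b>1/a$, and let $\phi:\mathbb R\to\mathbb R$ be Lipschitz and $1$-periodic. Except in Section 4, $b$ is an integer. Put

$$
W(x)=\sum_{j\ge0}a^j\phi(b^jx)\quad(x\in\mathbb R),\qquad \kappa=\frac{\operatorname{Lip}\phi}{ab-1}.
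$$

Write $G=\{(x,W(x)):0\le x\le 1\}$ for the graph and $Z_y=\{x\in[0,1]:W(x)=y\}$ for the level sets. The choice $\phi(x)=\cos2\pi x$ gives the Weierstrass functions, and $\phi(x)=\operatorname{dist}(x,\mathbb Z)$ gives the Takagi functions.

The *Assouad dimension* $\dim_AX$ of $X\subset\mathbb R^d$ is the infimum of the $\sigma>0$ with the following property. For some $C$ and all $0<r\le R$, the part of $X$ in any ball of radius $R$ can be covered by at most $C(R/r)^\sigma$ sets of diameter at most $r$.

### Previous results

Fraser [4, Question 17.11.1] asked for the Assouad dimension of the Weierstrass and Takagi graphs. H. Yu had conjectured the value $2$ for Takagi graphs. Anttila, Bárány and Käenmäki [1] disproved this for $b=2$, using the theory of self-affine sets. B. Yu, Selmi, Liu and Liang [9] bound the dimension in terms of level sets and of slices of weak tangents.

The strongest result I know is that of Chrontsios-Garitsis [3]. Write $P_n(x)=\sum_{j<n}a^j\phi(b^jx)$. His *positive difference condition* asks that

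$$
|P_n(t_0+h)-P_n(t_0)|>\kappa h \tag{PD}
$$

for some $h=kb^{-n}\in(0,1)$, with $k,n$ positive integers, and some $t_0\in[0,1-h]$. Under (PD) he proves

$$
\dim_AG\le2-\theta_\phi,\qquad \dim_AZ_y\le1-\theta_\phi,
$$

with an explicit $\theta_\phi>0$. He then verifies (PD) for the Weierstrass and Takagi functions.

His proof counts the $b$-adic intervals of one level that contain an interval of another level on which a partial sum is close to a given height. From this count it estimates integrals of $\operatorname{dist}(\cdot,G)^{-\epsilon}$ over shells around $G$. It concludes with the theorem of Lehrbäck and Tuominen [7] that the Aikawa and Assouad dimensions agree.

### What is new

The main contribution is a much shorter proof. It uses no partial sums, integrals or outside theorems, and it gives a stronger statement.

**Theorem 1.** *Let $0<a<1$, let $b>1/a$ be an integer, and let $\phi$ be any Lipschitz $1$-periodic function. Then $\dim_AG<2$. If $W$ is not Lipschitz, then also $\sup_y\dim_AZ_y<1$.*

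In particular, the bound for the Weierstrass and Takagi graphs needs no further verification. Section 7 of [3] asks for a dichotomy between the generators $\phi$ that give dimension $2$ and those that give less. Theorem 1 shows that no Lipschitz generator gives $2$.

The whole proof is in Section 2. Section 3 shows that (PD) holds exactly when $W$ is not Lipschitz, and recovers the exponent $\theta_\phi$. It also improves the explicit bounds of [3] for large $b$. Section 4 extends Theorem 1 to all real $b>1/a$.

**Credit for ideas.** That one steep chord of $W$ reproduces itself at all scales is a classical idea. It underlies the dichotomy between smooth and everywhere rough Weierstrass-type functions; see [6, 5, 2]. The threshold $\kappa$, and the use of a steep chord to exclude one of two paired intervals, appear in [3]. Step 4 below is the standard count for porous sets; compare [8]. The simplification comes from applying the exclusion to $W$ itself inside a single square.

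## 2. Proof of Theorem 1

For an integer $B\ge2$, a *$B$-adic interval* has the form $B^{-n}[v,v+1)$ with $v\in\mathbb Z$ and $n\geq 0$. A *$B$-adic square* is a product of two such intervals of equal length. The *children* of an interval or square are its $B$ subintervals or $B^2$ subsquares of the next generation.

**Step 1: one inequality.** Define the continuous function

$$
E(x,x')=|W(x)-W(x')|-\kappa|x-x'|.
$$

Since $W(x)=\phi(x)+aW(bx)$ and $\operatorname{Lip}\phi+\kappa=ab\kappa$, the triangle inequality gives

$$
E(x,x')\ \ge\ a|W(bx)-W(bx')|-ab\kappa|x-x'|\ =\ aE(bx,bx'). \tag{1}
$$

**Step 2: two intervals.** If $E\le0$ on $[0,1]^2$, then $W$ is Lipschitz. Its graph is then a bi-Lipschitz image of $[0,1]$, so $\dim_AG=1$ and we are done.

Otherwise, by continuity, there are $\delta>0$ and two $b$-adic intervals $S,T\subset[0,1)$ of the same length $b^{-L}$, with $L\ge1$, such that

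$$
E\ge\delta\quad\text{on }S\times T.
$$

Put $B=b^L$.

**Step 3: an empty column.** Take a $b$-adic square with base $b^{-n}[v,v+1)$ and cut it into $B$ equal vertical columns. Two of them have bases $b^{-n}(v+S)$ and $b^{-n}(v+T)$. Suppose that $G$ meets both, at points with abscissae $x$ and $x'$. Applying (1) $n$ times and using the periodicity of $W$, we get

$$
b^{-n}\ >\ |W(x)-W(x')|\ \ge\ E(x,x')\ \ge\ a^nE(b^nx-v,\ b^nx'-v)\ \ge\ a^n\delta .
$$

Since $ab>1$, this is false for large $n$. So *in every sufficiently small $b$-adic square, one of the $B$ columns misses $G$.*

**Step 4: counting.** By Step 3, every sufficiently small $B$-adic square has at most $K=B(B-1)$ children that meet $G$. It therefore has at most $K^k$ descendants $k$ generations down that meet $G$.

Let $0<r\le R$ with $R$ small. A ball of radius $R$ meets at most nine $B$-adic squares of the generation whose side lies in $[R,BR)$. Their descendants have diameter at most $r$ after $k=\lceil\log_B(R/r)\rceil+2$ generations. So the part of $G$ in the ball is covered by at most

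$$
9K^k\le9K^3(R/r)^{\log_BK}
$$

sets of diameter at most $r$. As $G$ is bounded, allowing larger $R$ only changes the constant. Hence

$$
\dim_AG\le\log_BK=1+\log_B(B-1)<2 .
$$

Finally, apply Step 3 to the squares that meet the horizontal line at height $y$. Every sufficiently small $B$-adic interval then has at most $B-1$ children that meet $Z_y$. The same count gives $\dim_AZ_y\le\log_B(B-1)<1$ for every $y$. $\qquad\blacksquare$

## 3. Condition (PD) and quantitative bounds

### 3.1. (PD) holds exactly when $W$ is not Lipschitz

If $h=kb^{-n}$, the terms of $W$ with index $j\ge n$ have period $h$. Therefore

$$
|P_n(t+h)-P_n(t)|-\kappa h=E(t,t+h). \tag{2}
$$

By continuity and the density of the $b$-adic rationals, (PD) says exactly that $E(s,t)>0$ for some $s,t\in[0,1]$. If this fails, $W$ is $\kappa$-Lipschitz. If it holds, then (1) gives

$$
|W(b^{-n}s)-W(b^{-n}t)|\ge a^nE(s,t)\qquad(n\geq 0),
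$$

and $W$ is not Lipschitz because $ab>1$. So Theorem 1 contains Theorems 1.1–1.4 of [3].

The Weierstrass and Takagi functions are not Lipschitz, by an argument that [3] credits to Q. Gu. For these functions all terms of $W(b^{-n})-W(0)$ have the same sign. Hence $|W(b^{-n})-W(0)|\ge a^{n-1}|\phi(1/b)-\phi(0)|$, which is not $O(b^{-n})$.

### 3.2. Using several pairs of intervals

Fix any $L\ge1$ and put $B=b^L$. Call the intervals $[i/B,(i+1)/B)$, $0\le i<B$, *cells*. Call two cells $S,T$ a *steep pair* if $\inf_{S\times T}E>0$.

**Proposition 2.** *Let $N$ be the largest size of a family of cells containing no steep pair. Then $\dim_AG\le1+\log_BN$, and $\dim_AZ_y\le\log_BN$ for all $y$.*

*Proof.* Step 3 applies to each of the finitely many steep pairs. So $G$ meets at most $N$ columns of any sufficiently small $b$-adic square. Now use Step 4 with $N$ in place of $B-1$. $\blacksquare$

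### 3.3. The exponent $\theta_\phi$

The exponent is defined in [3, Section 3] as follows. Given $h=kb^{-n}$ from (PD), one takes a number $\eta>0$, a closed interval $I\subset(0,1-h)$ with $|I|<h$, and an integer $L\ge n$. In view of (2), the conditions imposed on them there read

$$
E(t,t+h)\ge3\eta\ \ (t\in I),\qquad b^L|I|\ge2,\qquad a^L\Big(\kappa+\frac{\|\phi\|_\infty}{1-a}\Big)\le\frac\eta4 .
$$

One then sets $\theta_\phi=-\log(1-|I|/2)/(L\log b)$.

**Corollary 3** ([3, Theorems 4.2 and 5.1]). *For every such choice, $\dim_AG\le2-\theta_\phi$, and $\dim_AZ_y\le1-\theta_\phi$ for all $y$.*

*Proof.* Put $B=b^L$. Moving one argument of $E$ by at most $1/B$ changes $E$ by at most

$$
\frac1B\Big(\kappa+\operatorname{Lip}\phi\sum_{j<L}(ab)^j\Big)+2\|\phi\|_\infty\sum_{j\ge L}a^j
=a^L\Big(\kappa+\frac{2\|\phi\|_\infty}{1-a}\Big)\le\frac\eta2 .
$$

So if a cell $S$ has its left endpoint in $I$, then $S+h$ is a cell and $E\ge2\eta$ on $S\times(S+h)$.

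This gives at least $B|I|-1\ge B|I|/2$ steep pairs. No two of them share a cell, because $I$ and $I+h$ are disjoint. Hence $N\le B(1-|I|/2)=B^{1-\theta_\phi}$, and Proposition 2 applies. $\blacksquare$

### 3.4. Better bounds for large $b$

The explicit estimates in [3, Theorems 6.1 and 6.2] are instances of Corollary 3, and they tend to $2$ as $b\to\infty$. Proposition 2 with $L=1$ gives more.

**Corollary 4.** *For the Takagi function with $ab\ge3$,*

$$
\dim_AG\le2+\log_ba+\log_b6 .
$$

*For the Weierstrass function with $ab>1$,*

$$
\dim_AG\le1+\log_b\Big(\frac{\pi b}{2(ab-1)}+b\sqrt{\frac a{1-a}}+5\Big).
$$

*Proof.* Take $L=1$. Suppose two cells lie in the same half of $[0,1]$ and do not form a steep pair. Their closures then contain points $s,t$ with $E(s,t)\le0$. Writing $d=|s-t|$ and using $\phi(x)=W(x)-aW(bx)$, we obtain

$$
|\phi(s)-\phi(t)|\le\kappa d+\frac a{1-a}(\max\phi-\min\phi). \tag{3}
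$$

If (3) forces $d\le d_0$, then a family with no steep pair has at most $bd_0+2$ cells in each half. At most one cell lies in neither half, so $N\le2bd_0+5$.

For the Takagi function we may assume $a\le1/2$, since otherwise the claimed bound exceeds $2$. The left side of (3) equals $d$, and $\kappa\le1/2$. So $d\le a/(1-a)\le2a$, and $N\le4ab+5\le6ab$.

For the Weierstrass function, the left side of (3) is

$$
2|\sin\pi(s+t)|\sin\pi d\ \ge\ 2\sin^2\pi d\ \ge\ 8d^2.
$$

So $8d^2\le\kappa d+2a/(1-a)$, which gives $d\le\kappa/8+\frac12\sqrt{a/(1-a)}$. Here $\kappa=2\pi/(ab-1)$.

Both claims now follow from Proposition 2. $\blacksquare$

Fix $\alpha\in(0,1)$, put $a=b^{-\alpha}$, and let $b\to\infty$. The Weierstrass bound tends to $\max\{1+\alpha,\,2-\alpha/2\}<2$. The Takagi bound tends to $2-\alpha$. This last limit is sharp, because $2-\alpha$ is the box dimension of the graph [5] and hence a lower bound for $\dim_AG$.

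## 4. Non-integer $b$

Inequality (1) holds for real $b$. The function $W$ need no longer be periodic, but it is almost periodic, and this is enough.

**Theorem 5.** *Theorem 1 holds for every real $b>1/a$.*

*Proof.* If $E\le0$ on $\mathbb R^2$, then $W$ is Lipschitz and $\dim_AG=1$. Otherwise there are $\delta>0$ and intervals $S,T\subset\mathbb R$ of the same length $\rho>0$ with $E\ge2\delta$ on $S\times T$. Call $\tau$ *good* if $\|W(\cdot+\tau)-W\|_\infty\le\delta/2$. For good $\tau$ we have $E\ge\delta$ on $(S+\tau)\times(T+\tau)$.

We recall the standard reason why the good $\tau$ have bounded gaps. The translates of a continuous periodic function form a totally bounded set in the supremum norm. This property passes to finite sums and uniform limits, so $W$ has it. Let the translates of $W$ by $\tau_1,\dots,\tau_p$ form a $\delta/2$-net among all its translates. Then for every $u\in\mathbb R$, some $u-\tau_i$ is good. Consequently there is $\Lambda>0$ such that every interval of length at least $\Lambda$ contains $S+\tau$ and $T+\tau$ for some good $\tau$.

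Fix an integer $B\ge\max\{2,\,2b\Lambda/\rho\}$. Take a $B$-adic square of side $r\le\Lambda$, and choose $n\ge0$ with $\Lambda\le b^nr<b\Lambda$. The base of the square contains $b^{-n}(S+\tau)$ and $b^{-n}(T+\tau)$ for some good $\tau$. These intervals have length $\rho b^{-n}>2r/B$, so each contains the base of one of the $B$ columns of the square.

If $G$ met both of these columns, then (1) would give, as in Step 3,

$$
\Lambda b^{1-n}>r>a^n\delta .
$$

This is false for large $n$, that is, for small $r$. So every sufficiently small $B$-adic square has a column that misses $G$, and Step 4 applies unchanged. $\blacksquare$
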